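# Nucleation time and jam lifetime in the zero-range model of traffic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formation and dissolution of a jam are studied in the totally asymmetric zero-range process on a ring, with escape rates $w_m=1+b/m^\sigma$, $0<\sigma<1$. Earlier estimates of the two transition times rest on mean-field or random-walk approximations. We treat the full many-particle dynamics. We prove that on a large ring both times are exponentially distributed, and we find their means up to a factor tending to one. The prefactor contains the root of $g=1-e^{-\theta g}$, where $\theta$ compares the time a density wave needs to circle the road with the growth time of the critical cluster. As a consequence, the random-walk approximation overestimates both times by an explicit factor between 1 and 2. The mean-field nucleation time is too small by a factor 2 for small critical clusters, and by a diverging factor for large ones.

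## I. Introduction

Dense traffic on a ring road can flow freely for a long time and then break down without an external cause. Kaupužs, Mahnke and Harris [1] described this as the nucleation of a condensate in the zero-range process (ZRP, reviewed in [2]). They estimated the mean nucleation time by assuming independent clusters and a constant inflow. The estimate lay systematically below their simulation data.

The stationary state near the transition is now well understood. Armendáriz, Grosskinsky and Loulakis [3] showed that the condensate appears abruptly when the excess number of particles on $M$ sites is of order $M^{1/(1+\sigma)}$. Chleboun and Grosskinsky [4], whose work is closest to ours, derived a double-well rate function on this scale. They predicted the lifetimes of both phases by a heuristic random-walk argument (see also [5]). The rigorous dynamical results known to us address other questions. They concern the motion of an existing condensate [6,7] or its formation on a fixed number of sites [8,9], in both cases for power-law weights, or nucleation in Becker–Döring models without spatial structure [10,11].

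In this paper we determine both lifetimes for the model of [1] without approximating its dynamics. The main result is Eqs. (22)–(24). It covers the scale of [3,4] and extends to supersaturations that vanish only logarithmically in $M$. It is an Eyring–Kramers law for a non-reversible system whose unstable mode involves a diverging number of sites.

We use several known ideas: the resolvent approach to metastability [12], a test function built from the unstable mode, as for non-reversible diffusions [13], canonical paths obtained from the mountain-climbing problem [14,15], and the linearisation of currents known as the Boltzmann–Gibbs principle [16]. The versions needed here are proved below.

## II. The model

Each of the $M$ empty cells of the road defines a box. Box $x$ holds the $\eta_x$ cars queued behind that cell, and $\sum_x\eta_x=N$. A car moves from box $x$ to box $x+1$ (mod $M$) at rate $w(\eta_x)\equiv w_{\eta_x}$, where $w_0=0$, $w_1>0$ is arbitrary, and

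$$w_m=1+b\,m^{-\sigma}\quad(m\ge2),\qquad b>0,\quad 0<\sigma<1.\tag{1}$$

We use (1) for real $m$ as well. The stationary distribution is [2]

$$\mu(\eta)\propto\prod_xW(\eta_x),\qquad W(k)=\prod_{j=1}^kw_j^{-1}.\tag{2}$$

Let $Z_c=\sum_{k\ge0}W(k)$, and let $\rho_c$ and $\chi$ be the mean and variance of the distribution $W(k)/Z_c$. We let $M\to\infty$ with an excess $\Delta=N-\rho_cM$ in the range

$$(1+\varepsilon)\Big(1+\frac1\sigma\Big)n_s\le\Delta\ll\frac{M}{(\ln M)^{\sigma/(1-\sigma)}},\qquad n_s=(\sigma b\chi M)^{1/(1+\sigma)},\tag{3}$$

where $\varepsilon>0$ is fixed. At $\varepsilon=0$ the lower limit is the point where a locally stable jam first exists. At the upper limit the nucleation barrier has dropped to order $\ln M$.

The sign $\simeq$ means that the ratio tends to one. The positive constants $c,C$ do not depend on $M$ and may change from line to line. Inequalities are meant for large $M$. We write $\langle f\rangle$ for the mean under $\mu$, and set $\langle f;E\rangle=\langle f1_E\rangle$ and $\|f\|^2=\langle f^2\rangle$. A function is *invariant* if rotations of the ring leave it unchanged.

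Let $\zeta$ be a configuration of $N-1$ cars, and let $\zeta+\delta_x$ have one more car in box $x$. The stationary rate of the jump $\zeta+\delta_x\to\zeta+\delta_{x+1}$ is $\hat\mu(\zeta)=\mu(\zeta+\delta_x)w(\zeta_x+1)$, which does not depend on $x$. With $\nabla_xf=f(\zeta+\delta_{x+1})-f(\zeta+\delta_x)$, the generator $\mathcal L$ satisfies

$$\langle h\mathcal Lf\rangle=\sum_{\zeta,x}\hat\mu(\zeta)\,h(\zeta+\delta_x)\nabla_xf,\qquad \mathcal D(f):=-\langle f\mathcal Lf\rangle=\frac12\sum_{\zeta,x}\hat\mu(\zeta)(\nabla_xf)^2.\tag{4}$$

The adjoint $\mathcal L^*$ moves the cars backwards and has the same Dirichlet form $\mathcal D$.

## III. Stationary state and critical cluster

We call a cluster *large* if it has more than $R=\lceil(20\ln M/(\sigma b))^{1/(1-\sigma)}\rceil$ cars. Since $\ln[w_k^kW(k)]\simeq-\sigma bk^{1-\sigma}/(1-\sigma)$, this choice gives

$$\sum_{k\ge R}w_k^kW(k)\le M^{-20}.\tag{5}$$

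As in [1,4], we describe the other clusters by a truncated distribution $P_z(k)=z^kW(k)/Z(z)$, $0\le k\le R$. Its mean is $\rho(z)$ and its variance is $\chi(z)=z\rho'(z)$. We only need fugacities $z\le1+bR^{-\sigma}/2$. For these, $z/w_k\le\exp(-ck^{-\sigma})$ when $2\le k\le R$, so

$$P_z(j)\le CP_z(k)\,e^{-c(j^{1-\sigma}-k^{1-\sigma})}\quad(k\le j\le R),\qquad P_z(R)\le M^{-20}.\tag{6}$$

Hence all moments are bounded, and $(Z(z),\rho(z),\chi(z))\to(Z_c,\rho_c,\chi)$ when $z\to1$. Also $\rho(1)=\rho_c+O(M^{-20})$.

Let $\Gamma_m$ be the set of configurations with $\eta_M=m$ and no large cluster in the *bulk* boxes $1,\dots,M-1$. Define the bulk fugacity $z_m$ and the cluster potential $\Omega$ by

$$(M-1)\rho(z_m)=N-m,\tag{7}$$

$$\Omega(m)=\sum_{1\le j\le m}\ln w_j-\int_0^m\ln z_t\,dt.\tag{8}$$

By (3), $z_m\le z_0=1+o(R^{-\sigma})$. Let $\mathbb P_z$ be the product of the $P_z$ over the bulk, and let $\Sigma$ be the number of cars in the bulk. The logarithmic derivative of $Z(z_m)^{M-1}z_m^{m-N}$ with respect to $m$ is $\ln z_m$. Therefore

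$$\mu(\Gamma_m)=\text{const}\cdot e^{-\Omega(m)}\,\mathbb P_{z_m}(\Sigma=N-m).\tag{9}$$

The last factor is always at least $cM^{-1/2}$, and it is $\simeq(2\pi\chi M)^{-1/2}$ uniformly for $m\le2\Delta$. Indeed, $P_z(0)P_z(1)\ge c\chi(z)$, so the characteristic function of $P_z$ has modulus at most $e^{-c\chi(z)t^2}$ for $|t|\le3\pi/2$. The third absolute central moment is $O(\chi(z))$. Fourier inversion then gives the local central limit theorem whenever $N-m\to\infty$. For bounded $N-m$ the Poisson limit applies.

The extrema of $\Omega$ are given by the current balance $w_m=z_m$. We have $w_m>z_m$ exactly when

$$\Xi(m):=m+(M-1)\rho(w_m)-\rho_cM>\Delta.$$

This holds for $m=O(R)$, since then $w_m>z_0$. For $m\ge2^{1/\sigma}R$ we have $\Xi\simeq m+b\chi Mm^{-\sigma}$ and $\Xi'=1-(1+o(1))(n_s/m)^{1+\sigma}$. By (3) there are thus exactly two solutions, the *critical size* $n$ and the *jam size* $n'$. They satisfy

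$$R\ll n\le(1-c)n_s,\qquad(1+c)n_s\le n'\le\Delta.$$

In particular $n^{1-\sigma}\gg\ln M$. We put

$$\kappa=\sigma b\,n^{-1-\sigma},\qquad\theta=\kappa\chi M\ge1+c,\qquad\theta'=\sigma b\,n'^{\,-1-\sigma}\chi M\le1-c.\tag{10}$$

For arguments above $R$, increments of $\Omega$ equal $\int\ln(w_t/z_t)\,dt$ up to a uniform error $o(1)$. Within this error, $\Omega$ increases up to $n$, decreases up to $n'$ and then increases again. Its curvature is given by

$$\frac d{dt}\ln\frac{w_t}{z_t}=-(1+o(1))\,\sigma bt^{-1-\sigma}+\frac{1+o(1)}{\chi M},\qquad R\le t\le2\Delta.\tag{11}$$

Next consider configurations with several large clusters. Let $\Theta$ pour the second largest cluster, of size $j$, into the largest, of size $k$, with ties broken by a fixed rule. Then $\mu(\eta)/\mu(\Theta\eta)=W(j)W(k)/W(j+k)\le w_j^jW(j)$. A preimage is determined by $j$ and the emptied box, so (5) gives

$$\sum_{\eta:\,\Theta\eta=\eta'}\mu(\eta)\le M^{-19}\mu(\eta').\tag{12}$$

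Let $Y$ be the total number of cars in large clusters, and let $p_m=M\mu(\Gamma_m)$. Since $\Theta$ preserves $Y$, the configurations with $Y=m$ and several large clusters have weight at most $2M^{-19}p_m$.

We define the *free phase* $S_-=\{Y\le n\}$ and the *jammed phase* $S_+=\{Y>n\}$. We also set $A=\{Y=0\}$, $m_0=\lfloor n\rfloor$, $m'=\lfloor n'\rfloor$ and $p_*=p_{m_0}$. The weights of the phases are

$$\mu(S_-)\simeq p_*\frac{Z_c}M\,e^{\Omega(n)},\qquad\mu(S_+)\simeq p_*\sqrt{\frac{2\pi\chi M}{1-\theta'}}\;e^{\Omega(n)-\Omega(n')}.\tag{13}$$

For the first formula, note that $W(m)\le e^{-\Omega(m)}\le z_0^mW(m)$ when $m\le R$. Hence $\mu(A)=\sum_{m\le R}\mu(\Gamma_m)\simeq Z_c\,\mu(\Gamma_0)$. The rest of $S_-$ is negligible, because $e^{-\Omega(m)}\le2M^{-20}$ for $R<m\le n$.

The second formula is the Gaussian sum of the $p_m$ over $|m-n'|\le\sqrt M\ln M$, evaluated with (11). For all other $m>n$ we have $\Omega(m)-\Omega(n')\ge c\ln^2M$.

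By (11), the barrier seen from either side is at least $c\kappa n^2$. Thus

$$p_*/\mu(S_\pm)\le e^{-cn^{1-\sigma}},\tag{14}$$

which is smaller than any power of $1/M$.

We call a jump between $S_-$ and $S_+$ *exceptional* if its end in $S_+$ has several large clusters. Every other such jump connects $\Gamma_{m_0}$ with $\Gamma_{m_0+1}$, up to a rotation. A jump changes $Y$ by at most $R+1$. Moreover $p_m\le M^{o(1)}p_*$ for $|m-n|\le R+1$, since $\kappa R^2\ll\ln M$. The exceptional jumps therefore have total stationary rate $O(M^{-17}p_*)$.

## IV. Metastability

Each phase relaxes much faster than it is left. To state this precisely, let $f_-$ and $f_+$ be the conditional means of $f$ on $A$ and on $\Gamma_{m'}$. Put

$$\tilde f=f-f_-1_{S_-}-f_+1_{S_+}.$$

We prove in Appendix A that every invariant $f$ satisfies

$$\|\tilde f\|^2\le M^C\mathcal D(f).\tag{15}$$

It follows that there is no third long-lived state. Let $E$ be a rotation-invariant set containing $A$ and $\Gamma_{m'}$. Let $f(t,\eta)$ be the probability that the process started at $\eta$ has not reached $E$ by time $t$. Then $f=\tilde f$, so

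$$\partial_t\|f\|^2=-2\mathcal D(f)\le-M^{-C}\|f\|^2.$$

Every configuration has $\mu(\eta)\ge e^{-CM}$. Hence *the mean time to reach $E$ is at most $M^C$ from every configuration.*

## V. Flux over the barrier

Let $g\in(0,1)$ be the positive root of

$$g=1-e^{-\theta g}.\tag{16}$$

By (10), $g\ge c$. We will show that the transitions are governed by the probability flux

$$J=p_*\,g\,\sqrt{\frac{\kappa}{2\pi(1-1/\theta)}}.\tag{17}$$

The following picture explains (16), although it is not used in the proof. A cluster of size $n+y$ releases fewer cars per unit time than the critical one, by an amount $\kappa y$. The deficit travels round the ring as a kinematic wave (cf. [17]) with speed $1/\chi$, and it reduces the inflow a time $\chi M$ later. Thus $\dot y(t)=\kappa[y(t)-y(t-\chi M)]$, and the growth rate of this equation is $\kappa g$.

We now construct the corresponding mode of the particle system. From here on $z=z_n=w_n$, $P=P_z$, $\mathbb P=\mathbb P_z$ and $\rho=\rho(z)$. Put $v=\mathrm{Cov}_P(w_k,k)/\chi(z)$. The relation $w_kP(k)=zP(k-1)$ shows that both this covariance and the mean $\bar z$ of $w_k$ equal $z+O(M^{-19})$. In particular $v\to1/\chi$.

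The positive root of $\hat g=1-(1+\kappa\hat g/v)^{1-M}$ is $g+o(1)$. In this section and in Appendix B we write $g$ for this root, which does not affect (17) asymptotically. Let $a_x=(1+\kappa g/v)^{x-M}$. Then $a_M=1$, $a_1=1-g$ and $a_{x+1}-a_x=\kappa ga_x/v$. Summing the increments of $a_x$ and of $a_x^2$ gives

$$\sum_{x<M}a_x=\frac v\kappa,\qquad\sum_{x<M}a_x^2=\frac v\kappa\Big(1-\frac g2\Big)(1+O(\kappa)).\tag{18}$$

Define

$$s=\sqrt\kappa\,(\eta_M-n),\qquad\xi=\sqrt\kappa\sum_{x<M}a_x(\eta_x-\rho),\qquad u=s+\xi.\tag{19}$$

The variable $u$ counts the cars in the cluster together with the approaching cars, which are discounted by their distance.

Let $K=\ln n$. The *barrier region* $\mathcal G$ consists of the sets $\Gamma_m$ with $|s|\le K$ and their rotations. Let $\phi$ be the distribution function of a centred Gaussian of variance $g/2$. Our test function $F$ is the invariant function that equals $\phi(u)$ on these $\Gamma_m$ and equals $1_{S_+}$ outside $\mathcal G$.

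Its essential property is that, uniformly over invariant functions $0\le h\le1$,

$$\langle h\mathcal LF\rangle=(h_--h_+)J+o\big(J+\mathcal D(h)\big).\tag{20}$$

Since $\langle\mathcal LF\rangle=0$, the left side equals $(h_--h_+)\langle\mathcal LF;S_-\rangle+\langle\tilde h\mathcal LF\rangle$. Appendix B shows that

$$\langle\tilde h\mathcal LF\rangle=o\big(J+\mathcal D(h)\big).\tag{21}$$

It remains to evaluate $\langle\mathcal LF;S_-\rangle$ from (4). The sum over $x$ vanishes unless the cycle $\zeta+\delta_1,\dots,\zeta+\delta_M$ visits both phases. Cycles containing an exceptional jump contribute $O(M^{-16}p_*)$, whereas $J\ge cp_*M^{-1/2}$.

Up to a rotation, the remaining cycles have $\zeta+\delta_M\in\Gamma_{m_0+1}$ and no box with exactly $R$ cars. By (6), the last restriction removes only a fraction $o(1)$ of the weight. Each such cycle contributes

$$F(\zeta+\delta_M)-F(\zeta+\delta_1)=\phi(u)-\phi(u-g\sqrt\kappa).$$

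Here $s=O(\sqrt\kappa)$, so

$$\langle\mathcal LF;S_-\rangle=p_*g\sqrt\kappa\,\big\{\mathbb E[\phi'(\xi)\mid\Sigma=N-m_0-1]+o(1)\big\}.$$

The prescribed value of $\Sigma$ is within distance one of its mean. By (18), $\mathrm{Var}\,\xi=1-g/2+o(1)$ and $\mathrm{Cov}(\xi,\Sigma/\sqrt{\chi M})=\theta^{-1/2}+o(1)$.

To find the conditional law of $\xi$, write $\mathbb E[e^{i\tau\xi};\Sigma=N-m_0-1]$ as a Fourier integral over $|t|\le\pi$. The modulus of the integrand is at most

$$\exp\Big[-c\sum_{x<M}(t+\tau\sqrt\kappa\,a_x)^2\Big]\le e^{-cMt^2+C\tau^2}.$$

We may therefore apply the two-dimensional central limit theorem under the integral, on the scale $t\sim M^{-1/2}$. It shows that $\xi$ is conditionally asymptotically Gaussian, with mean zero and variance $1-g/2-1/\theta$.

The function $\phi'$ is a Gaussian density of variance $g/2$. Its conditional mean is thus $[2\pi(1-1/\theta)]^{-1/2}+o(1)$. Hence $\langle\mathcal LF;S_-\rangle\simeq J$, which establishes (20).

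## VI. The mean nucleation time

Fix a small $\delta>0$ and choose any integer $m_1$ with $(1+\delta)n\le m_1\le n'$. The *nucleation time* $T_{\rm nuc}$ is the first time at which some cluster has at least $m_1$ cars, starting from $\mu(\cdot\mid S_-)$. The *jam lifetime* $T_{\rm jam}$ is the first time at which no large cluster is left, starting from $\mu(\cdot\mid S_+)$.

Our main result is that, throughout the range (3),

$$\boxed{\ \mathsf E\,T_{\rm nuc}\simeq\frac{Z_c}{Mg}\sqrt{\frac{2\pi(1-1/\theta)}{\kappa}}\;e^{\Omega(n)}\ }\tag{22}$$

$$\boxed{\ \mathsf E\,T_{\rm jam}\simeq\frac{2\pi}{\kappa g}\sqrt{\frac{\theta-1}{1-\theta'}}\;e^{\Omega(n)-\Omega(n')}\ }\tag{23}$$

and that each of the two times satisfies

$$\mathsf P(T>t\,\mathsf ET)\to e^{-t},\qquad t\ge0.\tag{24}$$

Here $\mathsf P$ and $\mathsf E$ refer to the dynamics. Note that (22) does not depend on $m_1$. To leading order, forming the complete jam takes no longer than forming a slightly overcritical cluster.

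We prove both cases together. Let $S$ be the initial phase and $B$ the target set, and put $\bar T=\mu(S)/J$. By (13) and (17), $\bar T$ is asymptotic to the right side of (22) or (23).

Put $F_S=1-F$ if $S=S_-$ and $F_S=F$ if $S=S_+$. This function vanishes on $B$ and equals $1_S$ outside $\mathcal G$. By (11) and (14), $\mu(\mathcal G)\le Me^{K^2}p_*=o(\mu(S))$.

Let $U_t$ be the semigroup of $\mathcal L^*$ with absorption on $B$, and let $\psi_t=U_t1_S$. Then

$$\mathsf P(T>t,\ \eta(t)=\eta)=\psi_t(\eta)\mu(\eta)/\mu(S).$$

For fixed $\alpha>0$, put $\gamma=\alpha/\bar T$ and $h=\gamma\int_0^\infty e^{-\gamma t}\psi_t\,dt$. This function is invariant, lies in $[0,1]$ and vanishes on $B$. Outside $B$ it solves

$$-\mathcal L^*h=\gamma(1_S-h).\tag{25}$$

One of the means $h_\pm$ is zero, since $B$ contains $\Gamma_{m'}$ or $A$. Call the other one $h_S$.

Multiplying (25) by $h$ gives $\mathcal D(h)\le\gamma\mu(S)=\alpha J$. By (14) and (15), it follows that $\langle h;S\rangle=(h_S+o(1))\mu(S)$. Multiplying (25) by $F_S$ and using (20) gives

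$$Jh_S+o(J)=\alpha J\,(1-h_S+o(1)).$$

Thus $h_S\to\alpha/(1+\alpha)$. In terms of $\Pi(t)=\mathsf P(T>t\bar T,\ \eta(t\bar T)\in S)$, this reads

$$\int_0^\infty e^{-\alpha t}\,\Pi(t)\,dt\to\frac1{1+\alpha}.\tag{26}$$

We next show that the time spent outside $S$ before absorption is negligible. Let $r(\eta)$ be the rate of leaving $S$ from $\eta\in S$, with $r=0$ elsewhere. Then $r\le CM$ and, by Sec. III, $\langle r\rangle\le Cp_*$. Excursions from $S$ start at rate $\langle\psi_tr\rangle/\mu(S)$. By Sec. IV with $E=S\cup B$, each has mean duration at most $M^C$. The strong Markov property gives, for every $\gamma\ge0$,

$$\int_0^\infty e^{-\gamma t}\,\mathsf P(T>t,\ \eta(t)\notin S)\,dt\le\frac{M^C}{\mu(S)}\int_0^\infty e^{-\gamma t}\langle\psi_tr\rangle\,dt.\tag{27}$$

For $\gamma=\alpha/\bar T$ the right side is $o(\bar T)$, by (14) and $\psi_t\le1$. Together with (26), this yields $\mathsf Ee^{-\alpha T/\bar T}\to1/(1+\alpha)$. Hence $T/\bar T$ converges in law to an exponential variable of mean one.

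Convergence of the mean requires a bound on the tail. Let $f$ be invariant, with $f=0$ on $B$ and $\|f\|=1$. Since $\int_0^\infty\mathcal D(U_tf)\,dt\le1/2$, there is a $t_0\le\bar T$ with $\mathcal D(U_{t_0}f)\le1/\bar T$. By (15), $U_{t_0}f$ differs from a multiple of $1_S$ by $o(1)$ in norm. We also know that

$$\|U_{\bar T}1_S\|^2\le\langle\psi_{\bar T}\rangle=(e^{-1}+o(1))\,\mu(S).$$

As $U_t$ is a contraction, $\|U_{2\bar T}f\|\le e^{-1/2}+o(1)$ uniformly in $f$. Iteration gives $\|\psi_t\|\le C\mu(S)^{1/2}e^{-ct/\bar T}$.

Consequently $\Pi(t)\le Ce^{-ct}$, and (26) extends to $\alpha=0$. By the Cauchy–Schwarz inequality, the right side of (27) at $\gamma=0$ is at most $M^C[p_*/\mu(S)]^{1/2}\,\bar T=o(\bar T)$. Therefore $\mathsf ET\simeq\bar T$, which completes the proof of (22)–(24).

## VII. Comparison with earlier approximations

In the mean-field theory of [1], every box receives a constant inflow $z_f$ fixed by the overall density, so that $z_f=z_0+O(1/M)$. The critical size $n_f$ solves $w_{n_f}=z_f$, and the predicted nucleation time is

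$$T_{\rm mf}=\frac1M\sum_{k\le n_f}\frac{\sum_{j\le k}z_f^jW(j)}{z_f^{k+1}W(k)}\simeq\frac{Z_c}{2M}\sqrt{\frac{2\pi n_f^{1+\sigma}}{\sigma b}}\;e^{\Omega_f(n_f)}.$$

Here $\Omega_f(m)=\sum_{j\le m}\ln w_j-m\ln z_f$, and the last step is a half-Gaussian sum at $k=n_f$.

From (7) we find $n_f\simeq n(1+\sigma/\theta)^{-1/\sigma}$ and $\Omega(m)-\Omega_f(m)\simeq m^2/(2\chi M)$ for $n_f\le m\le n$. On this interval, $\Omega$ is maximal at $n$ and $\Omega_f$ at $n_f$, up to $o(1)$. Hence $\Omega(n)-\Omega_f(n_f)$ lies asymptotically between $n_f^2/(2\chi M)$ and $n^2/(2\chi M)$. Comparison with (22) gives

$$\frac{\mathsf ET_{\rm nuc}}{T_{\rm mf}}\to2\quad(n^2\ll M),\qquad c\,\frac{n^2}M\le\ln\frac{\mathsf ET_{\rm nuc}}{T_{\rm mf}}\le C\,\frac{n^2}M\quad(n^2\gg M).\tag{28}$$

Two causes of the underestimate were suggested in [1]: clusters that fall back after reaching the critical size, and depletion of the surrounding medium. Equation (28) quantifies both and places the crossover at $n\sim\sqrt M$.

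A better approximation treats the size of the large cluster as a one-step Markov process, in the spirit of [4,5]. Take the downward rate $w_m$, and fix the upward rate by detailed balance with the exact weights $p_m$. The flux over the barrier is then $(\sum_m1/(w_mp_m))^{-1}$, summed between the two wells. By (11) this is $\simeq p_*\sqrt{\kappa(1-1/\theta)/2\pi}$. Comparing with (17), we obtain for both transitions

$$\frac{T_{\rm rw}}{\mathsf ET}\simeq\frac{g}{1-1/\theta}=\frac{y\,(1-e^{-y})}{y-1+e^{-y}},\qquad y=\theta g.\tag{29}$$

This ratio exceeds 1 because $e^y>1+y$, and it is below 2 because $\tanh(y/2)<y/2$. It tends to 2 as $\theta\to1$ and to 1 as $\theta\to\infty$.

On the scale $\Delta\sim M^{1/(1+\sigma)}$, where the system switches between the phases, $\theta$ is bounded. The random walk then has the correct exponent but not the correct prefactor. It lets the bulk respond instantly to a change in the cluster, whereas on the ring the response is delayed.

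## VIII. Conclusions

We have obtained the asymptotic distribution and mean of the nucleation time and of the jam lifetime directly from the dynamics of the zero-range traffic model. This proves, in the range (3), the metastability of supercritical free flow proposed in [1]. The barrier is a property of the stationary state. The prefactor also depends on how disturbances travel along the road, through the single number $g$.

The initial states used here are the stationary distribution conditioned on either phase, and other initial states may have their own transients. We have not treated the case $\sigma=1$, the limit $\varepsilon\to0$ taken jointly with $M\to\infty$, or supersaturations beyond (3), which include a fixed supercritical density.

## Appendix A: Relaxation within the phases

### 1. Rectangles

Let $\eta^{x\to y}$ result from $\eta$ by moving one car from $x$ to $y$. Telescoping along the cycle $\zeta+\delta_j$ in (4) gives

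$$\big\langle[f(\eta^{x\to y})-f(\eta)]^2;\ \eta_x\ge1\big\rangle\le CM\,\mathcal D(f).\tag{A1}$$

A *rectangle* $\mathcal R$ is the set of all $N$-car configurations with each $\eta_x$ in a prescribed interval of length at most $R$. We show that

$$\sum_{\eta,\eta'\in\mathcal R}\mu(\eta)\mu(\eta')[f(\eta)-f(\eta')]^2\le M^C\mu(\mathcal R)\,\mathcal D(f).\tag{A2}$$

The paths are constructed as in [14,15]. Given $\eta\ne\eta'$, go round the ring and write for each box $|\eta'_x-\eta_x|$ letters, each equal to the sign of $\eta'_x-\eta_x$. The word has length $L\le MR$ and sum zero. Choose the first box so that all partial sums $\Lambda(i)$ are non-negative, and let $\Lambda$ be maximal at $i_*$.

Consider the graph whose vertices are the pairs $0\le i\le i_*\le j\le L$ with $\Lambda(i)=\Lambda(j)$. Two pairs are adjacent if both coordinates differ by one. The degrees are as follows.

- If both coordinates are interior, with $k$ and $k'$ upward directions, the degree $kk'+(2-k)(2-k')$ is even.
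- If exactly one coordinate is an endpoint, the other is a local extremum and the degree is two.
- The vertices $(i_*,i_*)$ and $(0,L)$ have degree one.

The last two vertices are therefore joined by a path of length at most $L^2$.

To the vertex $(i,j)$ assign the configuration $\omega$ obtained from $\eta$ by applying the letters $i+1,\dots,j$. This gives a path from $\eta$ to $\eta'$ inside $\mathcal R$, each step of which moves at most one car. The complement $\omega'=\eta+\eta'-\omega$ also lies in $\mathcal R$.

Apart from at most two boxes, $(\omega_x,\omega'_x)$ equals $(\eta'_x,\eta_x)$ on an arc and $(\eta_x,\eta'_x)$ off it. Since $W(j)/W(k)\le M^C$ for $|j-k|\le R$, we have $\mu(\eta)\mu(\eta')\le M^C\mu(\omega)\mu(\omega')$. A given pair $(\omega,\omega')$ arises from at most $M^C$ pairs $(\eta,\eta')$, because these are determined by the arc and by the values in its two end boxes.

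Now apply the Cauchy–Schwarz inequality along each path. The sum over $\omega'$ gives $\mu(\mathcal R)$, and the sum over $\omega$ is bounded by (A1). This proves (A2).

### 2. Derivation of Eq. (15)

Taking $\mathcal R=A$ gives $\langle\tilde f^2;A\rangle\le M^C\mathcal D(f)$. Let $\bar f_m$ be the conditional mean of $f$ on $\Gamma_m$. The rectangles $\Gamma_m$, $\Gamma_m\cup\Gamma_{m+1}$ and $A\supset\Gamma_R$ show that each of

$$\langle(f-\bar f_m)^2;\Gamma_m\rangle,\qquad\min(p_m,p_{m+1})(\bar f_m-\bar f_{m+1})^2,\qquad p_R(\bar f_R-f_-)^2$$

is at most $M^C\mathcal D(f)$.

Connect $m$ to $R$ if $R<m\le n$, and to $m'$ if $m>n$. By (9) and the shape of $\Omega$, every intermediate size $j$ has $p_j\ge p_m/M$. Summing the differences gives $\langle\tilde f^2;\Gamma_m\rangle\le M^C\mathcal D(f)$. By invariance, this covers all configurations with one large cluster.

If $\eta$ has several large clusters, carry out $\Theta$ one car at a time. The weight never falls below $c\mu(\eta)$, since $w_k$ decreases for $k\ge2$. An intermediate configuration determines $\eta$ once the two boxes and the number of cars moved are specified. Hence (A1) gives $\sum_\eta\mu(\eta)[f(\eta)-f(\Theta\eta)]^2\le M^C\mathcal D(f)$.

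The configurations $\eta$ and $\Theta\eta$ lie in the same phase. By (12), the configurations with several large clusters therefore contribute at most $M^C\mathcal D(f)+2M^{-19}\|\tilde f\|^2$ to $\|\tilde f\|^2$. Absorbing the last term proves (15).

### 3. The edge of the barrier region

Let $0\le h\le1$ be invariant, and put $e_m^2=M\langle\tilde h^2;\Gamma_m\rangle$. We need the sharper bound

$$e_m^2\le n^C\,[\mathcal D(h)+p_*]\qquad\text{for }K-1\le|s|\le K+1.\tag{A3}$$

Let $k=\lceil n^4\rceil$. If $k\ge M$, then (A3) follows from (15), so assume $k<M$.

For any function $G$, Eq. (2) and the local limit theorem give

$$M\langle|G|;\Gamma_m\rangle\le Cp_*\sqrt M\,q_m\,\mathbb E\big[|G|;\Sigma=N-m\big],\qquad q_m=\frac{z^mW(m)}{z^{m_0}W(m_0)}.\tag{A4}$$

Let $\bar w$ and $\bar\nu$ be the averages of $w(\eta_x)$ and of $1_{\{\eta_x<R\}}$ over $1\le x\le k$. The move $M\to x$ maps $\Gamma_m\cap\{\eta_x<R\}$ bijectively onto $\Gamma_{m-1}\cap\{\eta_x\ge1\}$, with $\mu(\eta)w_m=\mu(\eta')w(\eta'_x)$. If $m-1$ and $m$ belong to the same phase, Minkowski's inequality gives

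$$\Big|\big(M\langle w_m\bar\nu\,\tilde h^2;\Gamma_m\rangle\big)^{1/2}-\big(M\langle\bar w\,\tilde h^2;\Gamma_{m-1}\rangle\big)^{1/2}\Big|\le\sqrt{2k\,\mathcal D(h)}.$$

Here we telescoped over at most $k$ bonds. The factor $M$ is absorbed because the $M$ rotations involve disjoint sets of $\zeta$ in (4).

By Hoeffding's inequality, the event that $|\bar w-z|>1/n$ or $\bar\nu<1-1/n$ has $\mathbb P$-probability at most $Ce^{-cn^2}$. For $|m-n|\le n/2+1$ we have $\sqrt Mq_m\le e^{Cn}$. By (A4), this event contributes at most $p_*$ under each square root. Thus

$$|\sqrt{w_m}\,e_m-\sqrt z\,e_{m-1}|\le\frac Cn(e_m+e_{m-1})+Cn^2\sqrt{\mathcal D(h)+p_*}.$$

Iterate this upwards from $n/2$ and downwards from $3n/2$. While $|s|\ge1$ we have $|w_m-z|\ge c\sqrt\kappa\gg1/n$, so each multiplier is at most one. It is at most $1-cn^{-\sigma}$ while $|m-n|\ge n/4$.

By (15), the starting values are at most $M^C\mathcal D(h)^{1/2}$. They are multiplied by at most $e^{-cn^{1-\sigma}}$, which removes the power of $M$. Adding the $O(n)$ error terms proves (A3).

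## Appendix B: Derivation of Eq. (21)

We use throughout that $|\tilde h|\le1$, that $J$ is of order $p_*\sqrt\kappa$, and that $\mathcal G$ contains $O(K/\sqrt\kappa)$ values of $m$. Any power of $K=\ln n$ is negligible against a positive power of $n$.

### 1. A weighted estimate

For $|s|\le K+1$ put $\mathcal E=\exp(gs^2/4-su)$. If $|u'-u|\le\sqrt\kappa$, then

$$|\phi^{(j)}(u')|\le CK^{j-1}\mathcal E\quad(j=1,2,3),\tag{B1}$$

$$|\phi(u')-1_{\{s>0\}}|\le C\mathcal E,\qquad|\phi(u')-1_{\{s>0\}}|^2\le C\mathcal E\,e^{-gs^2/8}.\tag{B2}$$

Equation (B1) follows from $e^{-u^2/g}=\mathcal E\,e^{-(u-gs/2)^2/g}$. Equation (B2) is the Gaussian tail bound $e^{gt^2/4-tu'}$, taken at $t=s$ and at $t=s/2$.

Let $\mathbb P^s$ be the product measure on the bulk with fugacities $ze^{-s\sqrt\kappa a_x}$. These are $1+O(n^{-\sigma})$, so (6) applies. Taylor expansion and (18) give

$$\ln q_m=\frac{s^2}2+o(1),\qquad\ln\mathbb Ee^{-s\xi}=\Big(1-\frac g2\Big)\frac{s^2}2+o(1),$$

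the errors being $O(K^3n^{-c})$. Since $u=s+\xi$, we get $q_m\,\mathbb E\,\mathcal E=1+o(1)$.

Let $G\ge0$ be a function that does not depend on some $M/3$ of the bulk boxes. Under $\mathbb P^s$, the number of cars in those boxes takes no value with probability above $CM^{-1/2}$. Hence (A4) yields

$$M\langle\mathcal EG;\Gamma_m\rangle\le Cp_*\,\mathbb E^sG.\tag{B3}$$

In particular, by (6), the configurations with a box containing exactly $R$ cars contribute $O(M^{-19}p_*)$ to $M\langle\mathcal E;\Gamma_m\rangle$.

### 2. Boundary terms

We first show that

$$\langle\tilde h\mathcal LF\rangle=M\sum_{m:\,|s|\le K}\langle\tilde h\,\mathcal L\phi(u);\Gamma_m\rangle+o\big(J+\mathcal D(h)\big),\tag{B4}$$

where $u$ is the linear function (19). The difference between the two expressions comes from exceptional jumps, which are negligible, and from other jumps with exactly one end in $\mathcal G$. For such a jump the discrepancy is $|\phi(u')-1_{\{s>0\}}|$. It is bounded by (B2), evaluated at the end in $\mathcal G$.

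If that end has a box with $R$ cars, the total contribution is $O(M^{-17}p_*)$ by (B3). Otherwise the jump changes $\eta_M$ across $|s|=K$, and there are $O(1)$ such jumps per configuration. By the Cauchy–Schwarz inequality, (A3), (B2) and (B3), these contribute at most

$$n^C\,[\mathcal D(h)+p_*]^{1/2}\,p_*^{1/2}\,e^{-c\ln^2n}=o\big(J+\mathcal D(h)\big).$$

This proves (B4).

### 3. Action of the generator

Write $w_k=\bar z+v(k-\rho)+V(k)$. By the choice of $v$, both $V(k)$ and $kV(k)$ have mean zero under $P$.

A jump out of box $M$ changes $u$ by $-g\sqrt\kappa$. A jump out of a bulk box $x$ changes it by $\kappa^{3/2}ga_x/v$. On $\Gamma_m$ we have $\bar z-w_m=\sqrt\kappa\,s+O(K^2/n)$. Therefore

$$\mathcal Lu=\kappa g\,u+\frac{g\kappa^{3/2}}v\,\mathcal V+O(\sqrt\kappa K^2/n),\qquad\mathcal V=\sum_{x<M}a_xV(\eta_x).$$

The squares of the increments of $u$, weighted by their rates, add up to $\kappa g^2(1+O(n^{-\sigma}))$. Their absolute cubes add up to $O(\kappa^{3/2})$.

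In the Taylor expansion of $\mathcal L\phi(u)$ the leading terms cancel, since $u\phi'+\tfrac g2\phi''=0$. With (B1) we are left with

$$\mathcal L\phi(u)=\frac{g\kappa^{3/2}}v\,\phi'(u)\,\mathcal V+O(\kappa n^{-c}\mathcal E).$$

By (B3), the last term contributes $O(p_*\sqrt\kappa Kn^{-c})=o(J)$ to (B4). It remains to prove

$$\kappa^{3/2}M\sum_{m:\,|s|\le K}\langle\tilde h\,\phi'(u)\,\mathcal V;\Gamma_m\rangle=o\big(J+\mathcal D(h)\big).\tag{B5}$$

### 4. The nonlinear part of the current

Define $d(k)=[zP(k)]^{-1}\sum_{j\le k}P(j)V(j)$ for $0\le k\le R$, and $d(-1)=0$. Then

$$V(k)=z\,d(k)-w_k\,d(k-1),\qquad\sum_kP(k)d(k)=\frac1z\sum_j(R+1-j)P(j)V(j)=0.$$

The sum over $j\le k$ equals minus the sum over $j>k$, so (6) gives $|d(k)|\le C(1+k)^2$.

Let $\ell=\lceil\kappa^{-1/4}\rceil$. Let $I_x$ consist of the $\ell$ boxes following $x$ if $x\le M/2$, and of the $\ell$ boxes preceding $x$ otherwise. Then $\mathcal V=\mathcal V_1-\mathcal V_2$, where

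$$\mathcal V_1=\sum_{x<M}\frac{a_x}\ell\sum_{y\in I_x}\big[w(\eta_y)d(\eta_x)-w(\eta_x)d(\eta_x-1)\big],$$

$$\mathcal V_2=\sum_{x<M}\frac{a_x}\ell\sum_{y\in I_x}d(\eta_x)\,[w(\eta_y)-z].$$

We begin with $\mathcal V_2$. Split it according to whether $x\le M/2$, so that (B3) applies to each half. Under $\mathbb P^s$, the factors $d(\eta_x)$ and $w(\eta_y)-z$ have bounded moments and means $O(K\sqrt\kappa)$.

Expand about these means and use (18). The constant term is $O(K^2)$, and the linear terms have variance $O(K^2)$. In the quadratic term, two summands are uncorrelated unless they involve the same pair of boxes. Its second moment is therefore $O(1/(\kappa\ell))$.

Each half thus has mean modulus $O(\kappa^{-3/8})$. By (B1) and (B3), the contribution of $\mathcal V_2$ to (B5) is $O(JK\kappa^{1/8})=o(J)$.

For $\mathcal V_1$, put $G=\tilde h\,\phi'(u)1_{\Gamma_m}$. The definition of $\hat\mu$ gives the exact identity

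$$\langle G\mathcal V_1\rangle=\sum_\zeta\hat\mu(\zeta)\sum_{x<M}\frac{a_x}\ell\,d(\zeta_x)\sum_{y\in I_x}\big[G(\zeta+\delta_y)-G(\zeta+\delta_x)\big].$$

Only those $\zeta$ with $\zeta+\delta_M\in\Gamma_{m+1}$ occur, and we evaluate $\mathcal E$ at $\zeta+\delta_M$. The terms in which $\zeta$ has a box with $R$ cars are negligible by (B3).

For the other terms, the two values of $u$ differ by $O(\ell\kappa^{3/2})$. Also $\phi'\le C\min(1,\mathcal E)\le C\mathcal E^{1/2}$. Hence

$$|G(\zeta+\delta_y)-G(\zeta+\delta_x)|\le C\mathcal E^{1/2}\sum_{|j-x|\le\ell}|\nabla_jh|+CK\ell\kappa^{3/2}\mathcal E.$$

By (18) and (B3), the second term contributes $O(JK^2\ell\kappa)=o(J)$ to (B5).

To the first term we apply the Cauchy–Schwarz inequality in $(m,\zeta,x,j)$. Each bond $j$ occurs for at most $2\ell+1$ values of $x$, and the factor $M$ is again absorbed by the rotations. The contribution is at most

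$$C\kappa^{3/2}\,[\ell\,\mathcal D(h)]^{1/2}\Big[\ell\,\frac{Kp_*}{\sqrt\kappa}\sum_{x<M}a_x^2\Big]^{1/2}\le C\ell\sqrt{\kappa K}\,\sqrt{J\,\mathcal D(h)}.$$

Since $\ell\sqrt{\kappa K}\to0$, this proves (B5), and with it (21).
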